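\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}

\title[Cocycles Measurably Conjugate into Zimmer Blocks]
{Cocycles Measurably Conjugate into Zimmer Blocks:\\ A Counterexample and Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a 2023 paper of DeWitt asserts that a H\"older cocycle over a subshift of finite type that is measurably conjugate into a Zimmer block, such as a unipotent group, is H\"older conjugate into that block. We show by an explicit $\SL(2,\R)$ example that this is false. We then prove that the conclusion holds exactly when the periodic data satisfy a certain bound, which the example shows to be sharp. We also give a short proof, with no added hypothesis, of that paper's second theorem, on the regularity of measurable conjugacies.
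\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine when a measurable reduction of a H\"older cocycle to a unipotent group, or more generally to a Zimmer block, can be replaced by a continuous one. The main theorem of \cite{DeW} says that this is always possible. That theorem is false as stated. We give a counterexample, and then an elementary proof of a sharp corrected version.

Fix compact groups $K_i\subset\GL(d_i,\R)$ with $d_1+\dots+d_k=d$. Following \cite{DeW}, the \emph{Zimmer block} $U_\lambda\subset \GL(d,\R)$ is the set of all block upper triangular matrices whose $i$th diagonal block lies in $e^\lambda K_i$ for each $i$. Let $\sigma\colon\Sigma\to\Sigma$ be a transitive subshift of finite type, and let $\mu$ be a fully supported ergodic invariant probability with continuous local product structure. We use the metrics
\[
\rho_\tau(x,y)=e^{-\tau N},\qquad N=\sup\{m\ge0: x_n=y_n\text{ for all }\abs{n}<m\}.
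\]
A function is H\"older if and only if it is $\rho_\tau$-Lipschitz for some $\tau>0$. A cocycle $A\colon\Sigma\to\GL(d,\R)$ is \emph{measurably conjugate into} $U_\lambda$ if there is a measurable $u\colon\Sigma\to\GL(d,\R)$ with
\begin{equation}\label{eqn:conj}
u(\sigma x)A(x)u(x)^{-1}\in U_\lambda
\end{equation}
for $\mu$-a.e.~$x$. It is \emph{H\"older conjugate into} $U_\lambda$ if \eqref{eqn:conj} holds for all $x$ with some H\"older $u$. The claim of \cite[Thm.~1]{DeW} is that, for H\"older $A$, the first property implies the second.

\begin{thm}\label{thm:example}
Let $\Sigma=\{0,1\}^\Z$, let $q$ be the sequence of zeros, and let $\tau>0$. There are a $\rho_\tau$-Lipschitz $A\colon\Sigma\to\SL(2,\R)$ and a continuous $u\colon\Sigma\setminus\{q\}\to\SL(2,\R)$ such that
\[
u(\sigma x)A(x)u(x)^{-1}=\begin{bmatrix}1&*\\0&1\end{bmatrix}\ \text{ for all }x\ne q,
\qquad
A(q)=\begin{bmatrix}e^{\tau}&0\\0&e^{-\tau}\end{bmatrix}.
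\]
Thus, for the $(\frac12,\frac12)$ Bernoulli measure, $A$ is measurably conjugate into the upper triangular unipotent group. It is not continuously conjugate into that group.
\end{thm}

Our main positive result is the corrected statement.

\begin{thm}\label{thm:main}
Let $A\colon\Sigma\to\GL(d,\R)$ be $\rho_\tau$-Lipschitz and measurably conjugate into $U_\lambda$. The following are equivalent.
\begin{enumerate}
\item $A$ is H\"older conjugate into $U_\lambda$.
\item For some $\beta<\tau$, all Lyapunov exponents of all periodic orbits lie in the interval $[\lambda-\beta,\lambda+\beta]$.
\item For some $\beta<\tau$ and $C>0$, we have $\|e^{-\lambda n}A^n(x)\|\le Ce^{\beta\abs{n}}$ for all $x\in\Sigma$ and $n\in\Z$.
\end{enumerate}
If $U_\lambda$ has only one diagonal block, then these conditions always hold.
\end{thm}

The cocycle of Theorem \ref{thm:example} has periodic exponents $\pm\tau$ at $q$ and $0$ elsewhere, so $\beta<\tau$ cannot be weakened to $\beta\le\tau$. Theorem \ref{thm:main} shows that the original statement is true for compact groups. It is also true for locally constant cocycles, since for these $\tau$ may be taken as large as we like.

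The second theorem of \cite{DeW} is deduced there from the proof of the first, so it needs a new argument. It is true as stated.

\begin{thm}\label{thm:transfer}
Let $A\colon\Sigma\to\GL(d,\R)$ and $B\colon\Sigma\to U_\lambda$ be H\"older. If $u\colon\Sigma\to\GL(d,\R)$ is measurable and $u(\sigma x)A(x)u(x)^{-1}=B(x)$ for $\mu$-a.e.~$x$, then $u$ agrees $\mu$-a.e.~with a H\"older function satisfying this equation everywhere.
\end{thm}

The proofs use neither Ledrappier's invariance principle, nor the shadowing constructions of \cite{But,DeW}, nor cone estimates. Apart from the theorems of Lusin, Birkhoff and Oseledets, we quote only a theorem of Kalinin, and only for the implication $(2)\Rightarrow(3)$.

\subsection{Related work on cocycles}

The case $k=1$ of Theorem \ref{thm:main} is essentially Butler's theorem on measurable invariant conformal structures \cite{But}. We keep his overall plan: prove holonomy invariance almost everywhere, deduce a uniform growth bound, and then use uniform holonomies. The simplification is mostly in the middle step.

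For fiber bunched cocycles much is known. Kalinin and Sadovskaya \cite{KS13} proved that measurable invariant conformal structures are continuous, as are measurable invariant subbundles when there is a single exponent. For an $\SL(2,\R)$ cocycle, fiber bunching is condition (3) with $\lambda=0$ and $\beta<\tau/2$. Versions of Theorem \ref{thm:transfer} with $A$ fiber bunched appear in \cite{Sad,KSW,KS23}, following earlier work of Pollicott and Walkden \cite{PW}.

Several of our tools are borrowed. Holonomies at nonuniformly bunched points come from Viana \cite{Via}. The use of simultaneous returns to a Lusin set goes back to Liv\v{s}ic; see \cite{PW} and \cite[Sec.~7]{DeW}. Lemma \ref{lem:growth} is an elementary relative of the periodic approximation arguments of \cite{Kal,KS19}, with record times playing the role of the good times of Karlsson and Margulis \cite{KM}. The counterexample is in the spirit of the example of Bocker and Viana \cite{BV}, where a H\"older-small change of a diagonal cocycle exchanges its expanding and contracting directions. For a merely continuous cocycle with an isolated exponent at a non-periodic measure, see Bochi \cite{Boc}.

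\subsection{The counterexample}\label{subsec:example}

The idea is to build a cocycle with an invariant vector field that vanishes only at $q$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $t=e^{-\tau}$ and $t^\infty=0$. Let $a(x)=t^i$, where $i$ is the number of leading zeros of $x_0x_1x_2\ldots$. Let $b(x)=t^j$, where $j$ is the number of leading zeros of $x_{-1}x_{-2}\ldots$. If $x_n=y_n$ for $\abs{n}<N$, then $a(x)$ and $a(y)$ are equal or both at most $t^{N-1}$, and likewise for $b$. So $a$ and $b$ are $\rho_\tau$-Lipschitz, and so is
\[
A(x)=\begin{bmatrix}t^{-1}&0\\0&t\end{bmatrix}\ \text{ if }x_0=0,
\qquad
A(x)=\begin{bmatrix}a(\sigma x)+b(x)&-1\\1&0\end{bmatrix}\ \text{ if }x_0=1.
\]
Note that $\det A=1$. The column vector $v(x)=(a(x),b(x))$ vanishes only at $q$, and
\[
A(x)v(x)=v(\sigma x)\quad\text{for all }x.
\]
Indeed, if $x_0=0$, then $a(\sigma x)=t^{-1}a(x)$ and $b(\sigma x)=tb(x)$. If $x_0=1$, then $v(x)=(1,b(x))$ and $A(x)v(x)=(a(\sigma x),1)=v(\sigma x)$.

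For $x\ne q$, let $g(x)\in\SL(2,\R)$ have columns $v$ and $(-b,a)/(a^2+b^2)$, and put $u=g^{-1}$. The matrix $u(\sigma x)A(x)u(x)^{-1}$ fixes $e_1$ and has determinant $1$, so it is upper triangular and unipotent.

A continuous conjugacy into the unipotent group, even one valid only almost everywhere, is valid at the fixed point $q$ by continuity. It would make the hyperbolic matrix $A(q)$ conjugate to a unipotent one, which is impossible.
\end{proof}

\begin{rem}
The example contradicts \cite[Lem.~21]{DeW}, which says that all periodic exponents vanish. That lemma rests on \cite[Lem.~29]{DeW}. The last paragraph of the proof of the latter asserts that $x\mapsto A(x)^{-1}$, over the same map $\sigma$, is again measurably conjugate into $U_0$. But inverting \eqref{eqn:conj} gives $u(x)A(x)^{-1}u(\sigma x)^{-1}\in U_0$, in which $x$ and $\sigma x$ have changed places. The behavior that this step was meant to exclude does occur above. The vector $v$ enters a run of $m$ zeros as $(t^m,1)$, near the contracting direction, and leaves it as $(1,t^m)$, with no net growth.
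\end{rem}

\begin{rem}
There are $C^\infty$ examples as well. The toral automorphism $F=\left[\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right]$ fixes each point of $Z=\{0,\frac12\}^2$. Let $\theta\colon\R/\Z\to\R$ be smooth, zero exactly at $0$ and $\frac12$, and affine near these points. Put $v(x)=(\theta(x_1),\theta(x_2))$. Near each point of $Z$, the equation $A(x)v(x)=v(Fx)$ has a constant solution conjugate to $F$. Off $Z$ it has the solution $g(Fx)g(x)^{-1}$, with $g$ built from $v$ as above. For $x\notin Z$ the solutions in $\SL(2,\R)$ form an affine line, so a partition of unity yields a smooth solution $A$ that is hyperbolic on $Z$.
\end{rem}

\section{Setting}

Replacing $A$ by $e^{-\lambda}A$ and conjugating by a constant block diagonal matrix, we assume that $\lambda=0$ and that each $K_i$ consists of orthogonal matrices. We write $U$ for the group $U_0$. We fix $\tau$ and write $\rho=\rho_\tau$; ``Lipschitz'' refers to this metric. In Theorem \ref{thm:transfer} we choose $\tau$ so that both $A$ and $B$ are Lipschitz. Matrices carry the operator norm, and $C$ denotes constants that do not depend on points or times. The iterates $A^n(x)$, $n\in\Z$, are determined by $A^1=A$ and $A^{m+n}(x)=A^m(\sigma^nx)A^n(x)$.

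We call $(x,y)$ a \emph{stable pair} if $x_n=y_n$ for all $n\ge0$. In that case $\rho(\sigma^nx,\sigma^ny)=e^{-\tau n}\rho(x,y)$ for $n\ge 0$. \emph{Unstable pairs} are defined with $n\le0$, and a \emph{leaf pair} is a pair of either kind. A statement about stable pairs gives one about unstable pairs on replacing $(\sigma,A)$ by $(\sigma^{-1},A(\sigma^{-1}\cdot)^{-1})$, so we prove only the former.

If $x_0=z_0$, then $[x,z]$ denotes the sequence with the past of $x$ and the future of $z$. Local product structure implies that on each cylinder $\{x_0=i\}$, the measure $\mu$ is equivalent to the product of its past and future marginals. We use only the following consequence: if $\mu(E)=1$, then $[x,z]\in E$ for $\mu\times\mu$-a.e.~$(x,z)$ with $x_0=z_0$.

\begin{lem}\label{lem:omega}
Every set of full measure contains a $\sigma$-invariant set $\Omega$ of full measure with the following properties.
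\begin{enumerate}
\item For every $x\in\Omega$ and a.e.~$z$ with $z_0=x_0$, both $[x,z]$ and $[z,x]$ lie in $\Omega$.
\item Any $x,y\in\Omega$ with $x_0=y_0$ are joined by a chain of three leaf pairs in $\Omega$, each of diameter at most $\rho(x,y)$.
\item Let $\phi$ map $\Omega$ to a complete metric space $(Y,\delta)$, with $\delta(\phi(x),\phi(y))\le C\rho(x,y)$ for all leaf pairs in $\Omega$. Then $\phi$ has a Lipschitz extension to $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega_0$ be a full measure Borel subset of the given set. Let $\Omega_{j+1}$ consist of those $x$ such that, for every $n\in\Z$, the points $\sigma^nx$, $[\sigma^nx,z]$ and $[z,\sigma^nx]$ lie in $\Omega_j$ for a.e.~$z$ with $z_0=x_n$. This set is invariant, and it has full measure by Fubini's theorem. Then $\Omega=\bigcap_j\Omega_j$ satisfies (1).

For (2), assume $x\neq y$. The closed ball of radius $\rho(x,y)$ about $x$ has positive measure, so it contains a point $z$ with $[x,z],[y,z]\in\Omega$. Take the chain $x,[x,z],[y,z],y$.

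By (2), the map in (3) is Lipschitz on a dense subset of each cylinder $\{x_0=i\}$, so it extends.
\end{proof}

\section{Preliminaries on Cocycles}

The following fact about $U$ replaces the invariance principle.

\begin{lem}\label{lem:algebra}
Let $X$ be a $d\times d$ matrix and let $g_n,h_n\in U$.
\begin{enumerate}
\item If $g_nXh_n\to0$, then $X=0$.
\item If $g_nXh_n\to\Id$, then $X\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $X\ne0$, and choose a non-zero block $X_{ij}$ with $i-j$ maximal. For $g,h\in U$,
\[
(gXh)_{ij}=\sum_{a\ge i,\ b\le j}g_{ia}X_{ab}h_{bj}=g_{ii}X_{ij}h_{jj},
\]
which has the same norm as $X_{ij}$. This proves (1). In case (2) it forces $i\le j$, so $X$ is block upper triangular. Then for each $a$ the identity lies in the closure of the compact set $K_aX_{aa}K_a$, and so $X_{aa}\in K_a$.
\end{proof}

Next we construct holonomies. For a Lipschitz cocycle $A$, put
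\[
R(x)=\sup_{n\in\Z}\,e^{-\tau\abs{n}/3}\max\{\|A^n(x)\|,\|A^n(x)^{-1}\|\}.
\]
It is important that the next lemma makes no assumption on $R(y)$.

\begin{lem}\label{lem:holonomy}
If $(x,y)$ is a stable pair and $R(x)<\infty$, then the limit
\[
H_{xy}=\lim_{n\to\infty}A^n(y)^{-1}A^n(x)
\]
exists, is invertible, and satisfies
\[
\|H_{xy}^{\pm1}-\Id\|\le e^{CR(x)^2}\rho(x,y),\qquad
H_{\sigma^nx,\sigma^ny}=A^n(y)H_{xy}A^n(x)^{-1}\quad(n\ge0).
\]
The same holds for unstable pairs, with $n\to-\infty$ and $n\le0$.
\end{lem}

\begin{proof}
We have $A^n(y)^{-1}A^n(x)=Q_0Q_1\cdots Q_{n-1}$, where
\[
Q_j=A^j(x)^{-1}\,A(\sigma^jy)^{-1}A(\sigma^jx)\,A^j(x),\qquad
\|Q_j^{\pm1}-\Id\|\le CR(x)^2e^{-\tau j/3}\rho(x,y).
\]
So the product and its inverse converge, and
\[
\|H^{\pm1}_{xy}-\Id\|\le e^{CR(x)^2\rho(x,y)}-1\le e^{CR(x)^2}\rho(x,y).
\]
The last identity in the lemma is immediate from the definition.
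\end{proof}

A continuous cocycle $B\colon\Sigma\to U$ satisfies
\begin{equation}\label{eqn:poly}
\|B^n(x)^{\pm1}\|\le C(1+\abs{n})^{k-1}.
\end{equation}
To see this, write each factor as a block diagonal orthogonal matrix plus a bounded strictly block upper triangular one, and expand. Terms with $k$ or more factors of the second kind vanish. In particular, if $B$ is Lipschitz, then its holonomies $H^B_{xy}$ exist for all leaf pairs, and $\|(H^B_{xy})^{\pm1}-\Id\|\le C\rho(x,y)$.

\section{Sketch of Proof}

\begin{enumerate}
\item A Lusin set argument and Lemma \ref{lem:algebra} show that $u$ carries the holonomies of $A$ into $U$. If $B$ is Lipschitz, it carries them to the holonomies of $B$.
\item Given any finite word, we attach to it the past of one point of the Lusin set and the future of another. In the setting of Theorem \ref{thm:transfer}, or when $k=1$, this makes $u^{\pm1}$ bounded at both ends of the word. So every cylinder contains a point where $A^n$ is polynomially bounded.
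\item One such point in each cylinder forces uniform subexponential growth. Theorem \ref{thm:transfer} follows.
\item Under condition (3) of Theorem \ref{thm:main}, the framing of the first block has a Lipschitz version, and this version cannot degenerate. We pass to the quotient and induct.
\end{enumerate}

\section{Holonomy Invariance}

From now on $A$ is Lipschitz, $u$ is Borel, and $B(x)=u(\sigma x)A(x)u(x)^{-1}$ lies in $U$ for a.e.~$x$. On an invariant set of full measure we then have
\begin{equation}\label{eqn:iterate}
B^n(x)=u(\sigma^nx)A^n(x)u(x)^{-1}\in U\quad\text{for all }n\in\Z.
\end{equation}
When we say that $B$ is Lipschitz, we mean that we are in the setting of Theorem \ref{thm:transfer}, and $B$ then denotes the given Lipschitz cocycle.

\begin{lem}\label{lem:zero}
For a.e.~$x$,
\begin{equation}\label{eqn:zero}
\lim_{n\to\pm\infty}\frac1{n}\log\|A^n(x)^{\pm1}\|=0
\end{equation}
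for all choices of signs. In particular $R(x)<\infty$.
\end{lem}

\begin{proof}
Almost every orbit visits a set on which $u$ is bounded infinitely often in both time directions. Suppose that $A^n(x)v\to0$ as $n\to\infty$ or as $n\to-\infty$. Along these visits, $B^n(x)u(x)v\to0$ by \eqref{eqn:iterate}. Lemma \ref{lem:algebra}(1), applied to the matrix whose columns all equal $u(x)v$, gives $v=0$. By the two-sided Oseledets theorem, all Lyapunov exponents therefore vanish.
\end{proof}

By Lusin's theorem, we may fix a compact set $\Lambda$ on which $u$ is continuous and $R$ is bounded, such that $\mu(\Lambda)>1/2$ and $\Lambda$ meets each cylinder $\{x_0=i\}$ in positive measure. Almost every point satisfies \eqref{eqn:iterate} and \eqref{eqn:zero} and visits $\Lambda$ with frequency $\mu(\Lambda)$ in both time directions. We fix a set $\Omega$ of such points as in Lemma \ref{lem:omega}. Part (1) of that lemma gives:
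\begin{equation}\label{eqn:splice}
\text{for every $x\in\Omega$ there is $z\in\Lambda\cap\Omega$ with $z_0=x_0$ and $[x,z],[z,x]\in\Omega$.}
\end{equation}

\begin{prop}\label{prop:invariance}
For every leaf pair $(x,y)$ in $\Omega$, the matrix
\[
G_{xy}=u(y)H_{xy}u(x)^{-1}
\]
lies in $U$. If $B$ is Lipschitz, then $G_{xy}=H^B_{xy}$.
\end{prop}

\begin{proof}
Let $(x,y)$ be a stable pair. Since $\mu(\Lambda)>1/2$, there are infinitely many $n\ge0$ with $\sigma^nx,\sigma^ny\in\Lambda$. Along these times, Lemma \ref{lem:holonomy} and the uniform continuity of $u$ on $\Lambda$ give
\[
B^n(y)\,G_{xy}\,B^n(x)^{-1}=u(\sigma^ny)\,H_{\sigma^nx,\sigma^ny}\,u(\sigma^nx)^{-1}\longrightarrow\Id.
\]
So $G_{xy}\in U$ by Lemma \ref{lem:algebra}(2). If $B$ is Lipschitz, then also
\[
B^n(y)\,H^B_{xy}\,B^n(x)^{-1}=H^B_{\sigma^nx,\sigma^ny}\longrightarrow\Id.
\]
Subtract, and apply Lemma \ref{lem:algebra}(1) to $G_{xy}-H^B_{xy}$.
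\end{proof}

\section{Growth Estimates and the Regularity of Conjugacies}

In this section we prove Theorem \ref{thm:transfer}. The first lemma does not involve the measure.

\begin{lem}\label{lem:growth}
Let $L$ be a Lipschitz cocycle and let $p\geq 0$. Suppose that for every $n\geq 0$, every non-empty cylinder on the coordinates $0,\dots,n$ contains a point $y$ with $\|L^n(y)\|\le C(1+n)^p$. Then $a_n=\max_x\|L^n(x)\|$ satisfies $\lim\frac1n\log a_n\le0$.
\end{lem}

\begin{proof}
The limit $\gamma$ exists by submultiplicativity. Suppose that $\gamma>0$, and fix $0<\epsilon<\min\{\gamma,\tau/2\}$. The sequence $a_ne^{-(\gamma-\epsilon)n}$ tends to infinity, so there are infinitely many $n$ at which it exceeds all of its earlier values. Take such an $n$. For $0\le j<n$, put $m_j=\min\{j,n-1-j\}$. Then
\[
a_j\,a_{n-1-j}=a_{m_j}\,a_{n-1-m_j}\le Ce^{(\gamma+\epsilon)m_j}\cdot e^{-(\gamma-\epsilon)m_j}a_n=Ce^{2\epsilon m_j}a_n.
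\]
Choose $x$ with $\|L^n(x)\|=a_n$. If $y$ agrees with $x$ on the coordinates $-\ell,\dots,n+\ell$, then $\rho(\sigma^jx,\sigma^jy)\le e^{-\tau(\ell+m_j)}$. The telescoping sum
\[
L^n(y)-L^n(x)=\sum_{j=0}^{n-1}L^{n-1-j}(\sigma^{j+1}y)\big(L(\sigma^jy)-L(\sigma^jx)\big)L^j(x)
\]
therefore has norm at most
\[
Ce^{-\tau\ell}a_n\sum_{j=0}^{n-1}e^{(2\epsilon-\tau)m_j}\le C'e^{-\tau\ell}a_n,
\]
with $C'$ independent of $n$ and $\ell$. Fix $\ell$ with $C'e^{-\tau\ell}\le1/2$. Then $\|L^n(y)\|\ge a_n/2$ for every such $y$.

By hypothesis, one such $y$ satisfies $\|L^{n+2\ell}(\sigma^{-\ell}y)\|\le C(1+n+2\ell)^p$. Removing $\ell$ factors from each end changes this bound only by a constant. Hence $a_n\le C(1+n)^p$ for infinitely many $n$, which contradicts $\gamma>0$.
\end{proof}

\begin{prop}\label{prop:subexp}
Suppose that $k=1$ or that $B$ is Lipschitz. Then for every $\beta>0$ there is $C$ such that $\|A^n(x)\|\le Ce^{\beta\abs{n}}$ for all $x\in\Sigma$ and $n\in\Z$.
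\end{prop}

\begin{proof}
In both cases $G_{xy}^{\pm1}$ is uniformly bounded over leaf pairs in $\Omega$, by Proposition \ref{prop:invariance}, and \eqref{eqn:poly} holds on $\Omega$. If $y\in\Omega$ forms a leaf pair with some $z\in\Lambda\cap\Omega$, then $u(y)=G_{zy}u(z)H_{zy}^{-1}$. Lemma \ref{lem:holonomy} then gives $\|u(y)^{\pm1}\|\le C$.

Take a non-empty cylinder on the coordinates $0,\dots,n$, and a point $x\in\Omega$ in it. Applying \eqref{eqn:splice} twice, we find $z,z'\in\Lambda\cap\Omega$ such that
\[
x'=[z,x]\qquad\text{and}\qquad y=\sigma^{-n}[\sigma^nx',z']
\]
lie in $\Omega$. The point $y$ is in the given cylinder, $(z,y)$ is an unstable pair, and $(z',\sigma^ny)$ is a stable pair. So $u^{\pm1}$ is bounded by $C$ at both $y$ and $\sigma^ny$. Since $A^n(y)=u(\sigma^ny)^{-1}B^n(y)u(y)$, we get
\[
\|A^n(y)^{\pm1}\|\le C(1+n)^{k-1}.
\]
Now apply Lemma \ref{lem:growth} to $A$, and to its inverse transpose, whose iterates are the transposes of $A^n(x)^{-1}$. The second application handles negative times, because $A^{-n}(x)=A^n(\sigma^{-n}x)^{-1}$.
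\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
By Proposition \ref{prop:subexp}, $R$ is bounded on $\Sigma$. Thus $H_{xy}^{\pm1}$ and $(H^B_{xy})^{\pm1}$ are within $C\rho(x,y)$ of the identity for all leaf pairs. For leaf pairs in $\Omega$, Proposition \ref{prop:invariance} says that
\[
u(y)=H^B_{xy}\,u(x)\,H_{xy}^{-1}.
\]
By Lemma \ref{lem:omega}(2), it follows that $u^{\pm1}$ is bounded on $\Omega$. The same formula then gives $\|u(x)-u(y)\|\le C\rho(x,y)$ for leaf pairs in $\Omega$. By Lemma \ref{lem:omega}(3), $u|_\Omega$ has a Lipschitz extension to $\Sigma$. The extension is invertible because $u^{-1}$ is bounded on the dense set $\Omega$, and it satisfies the conjugacy equation by continuity.
\end{proof}

\section{Continuous Framings}

In this section we prove Theorem \ref{thm:main}. Its condition (3) now reads
\begin{equation}\label{eqn:G}
\|A^n(x)\|\le Ce^{\beta\abs{n}}\quad\text{for all $x\in\Sigma$ and $n\in\Z$, where }\beta<\tau.
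\end{equation}
Write $r=d_1$ and $K=K_1$. Let $V(x)\in\R^{d\times r}$ consist of the first $r$ columns of $u(x)^{-1}$. By \eqref{eqn:iterate} and Proposition \ref{prop:invariance}, for points and leaf pairs in $\Omega$ we have
\begin{equation}\label{eqn:V}
A^n(x)V(x)\in V(\sigma^nx)K,\qquad H_{xy}V(x)\in V(y)K.
\end{equation}

\begin{prop}\label{prop:frame}
If \eqref{eqn:G} holds, then there is a Lipschitz map $W\colon\Sigma\to\R^{d\times r}$, of rank $r$ at every point, with $W(x)\in V(x)K$ for all $x\in\Omega$. Moreover, $A^n(x)W(x)\in W(\sigma^nx)K$ for all $x\in\Sigma$ and $n\in\Z$.
\end{prop}

\begin{proof}
The group $K$ acts isometrically on $\R^{d\times r}$ from the right. So the orbit space $\R^{d\times r}/K$ is complete for the metric $\delta(X,Y)=\min_{M\in K}\|X-YM\|$. Put $\kappa=(\tau-\beta)/2$, and for $x\in\Omega$ define
\[
\Psi(x)=\sup_{n\in\Z}e^{-\kappa\abs{n}}\|V(\sigma^nx)\|=\sup_{n\in\Z}e^{-\kappa\abs{n}}\|A^n(x)V(x)\|.
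\]
This is finite by \eqref{eqn:zero}, and $\Psi(\sigma^nx)\le e^{\kappa\abs{n}}\Psi(x)$.

\emph{Step 1: an estimate along leaves.} For a stable pair in $\Omega$, telescoping gives
\[
(H_{xy}-\Id)V(x)=\sum_{n\ge0}A^{n+1}(y)^{-1}\big(A(\sigma^nx)-A(\sigma^ny)\big)A^n(x)V(x).
\]
The $n$th term has norm at most $Ce^{(\beta-\tau+\kappa)n}\rho(x,y)\Psi(x)$, and $\beta-\tau+\kappa=-\kappa<0$. Unstable pairs are symmetric. By \eqref{eqn:V}, there is therefore a constant $C_0$ such that
\begin{equation}\label{eqn:leaf}
\delta(V(x),V(y))\le C_0\,\rho(x,y)\,\Psi(x)\quad\text{for all leaf pairs in }\Omega.
\end{equation}

\emph{Step 2: $\Psi$ is bounded.} Fix $\ell\geq 0$ with $C_0e^{-\tau\ell}\le1/2$. Given $x\in\Omega$, use \eqref{eqn:splice} to find $z\in\Lambda\cap\Omega$ with $y=\sigma^{-\ell}[\sigma^\ell x,z]\in\Omega$. Since $(z,\sigma^\ell y)$ is a stable pair, \eqref{eqn:V} and Lemma \ref{lem:holonomy} give
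\[
\|V(y)\|=\|A^{-\ell}(\sigma^\ell y)H_{z,\sigma^\ell y}V(z)\|\le C_1,
\]
with $C_1$ independent of $x$. Also, $(x,y)$ is an unstable pair with $\rho(x,y)\le e^{-\tau\ell}$. So \eqref{eqn:leaf} gives $\|V(x)\|\le C_1+\Psi(x)/2$. Apply this at $\sigma^nx$, multiply by $e^{-\kappa\abs{n}}$, and take the supremum over $n$. We obtain $\Psi(x)\le C_1+\Psi(x)/2$, so $\Psi\le2C_1$.

\emph{Step 3: construction of $W$.} By \eqref{eqn:leaf} and Lemma \ref{lem:omega}(3), the map $x\mapsto V(x)K$ extends from $\Omega$ to a Lipschitz map $\phi\colon\Sigma\to\R^{d\times r}/K$. For each $N\ge0$, the closed balls of radius $e^{-\tau N}$ partition $\Sigma$. We define $W_N$ inductively, constant on each of these balls, with value a representative of $\phi$ at some point of the ball. For $N\ge1$ we take the representative nearest to the value of $W_{N-1}$. Then $\|W_N-W_{N-1}\|\le Ce^{-\tau N}$, so $W=\lim W_N$ is a Lipschitz lift of $\phi$. The relation $A^n(x)W(x)\in W(\sigma^nx)K$ holds on $\Omega$ by \eqref{eqn:V}, and hence everywhere by continuity.

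\emph{Step 4: $W$ has full rank.} Let $s(x)=\min_{\|e\|=1}\|W(x)e\|$. This function is Lipschitz and positive on $\Omega$. By Step 3 and \eqref{eqn:G}, it satisfies $s(\sigma^nx)\le Ce^{\beta\abs{n}}s(x)$ for all $x$ and $n$. Suppose that $s(x)=0$, so that $s$ vanishes on the orbit of $x$. If $(x,y)$ is a stable pair, then as $n\to\infty$,
\[
s(y)\le Ce^{\beta n}s(\sigma^ny)=Ce^{\beta n}\abs{s(\sigma^ny)-s(\sigma^nx)}\le Ce^{(\beta-\tau)n}\longrightarrow0.
\]
Unstable pairs are symmetric. Passing through $[x,z]$, we see that $s(z)=0$ for every $z$ with $z_0=x_0$. This is impossible because $\Omega$ is dense.
\end{proof}

Step 4 is what fails in Subsection \ref{subsec:example}. There $\beta=\tau$, and the invariant vector field is Lipschitz but has a zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The eigenvalues of elements of $U$ have modulus $1$, so $(1)\Rightarrow(2)$.

The implication $(2)\Rightarrow(3)$ is a case of the following result of Kalinin \cite[Thm.~1.3]{Kal}. Let $A$ be a H\"older cocycle over a subshift of finite type. Suppose that $\abs{\frac1n\log\abs{\zeta}}\le\beta$ whenever $\sigma^np=p$, $n\geq 1$, and $\zeta$ is an eigenvalue of $A^n(p)$. Then for each $\epsilon>0$ there is $C$ with $\|A^n(x)^{\pm1}\|\le Ce^{(\beta+\epsilon)n}$ for all $x$ and all $n\ge0$.

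If $k=1$, then (3) holds by Proposition \ref{prop:subexp}.

It remains to prove $(3)\Rightarrow(1)$. We construct a Lipschitz conjugacy by induction on $k$. Let $W$ be given by Proposition \ref{prop:frame}. If $k=1$, then $W^{-1}$ is the required conjugacy. If $k>1$, append $d-r$ locally constant columns to $W$ to obtain a Lipschitz map $g\colon\Sigma\to\GL(d,\R)$. This is possible because $W$ has full rank and $\Sigma$ is partitioned by arbitrarily small cylinders. Then, for all $x$ and for a.e.~$x$ respectively,
\[
g(\sigma x)^{-1}A(x)g(x)=\begin{bmatrix}M(x)&*\\0&A_1(x)\end{bmatrix},
\qquad
u(x)g(x)=\begin{bmatrix}*&*\\0&u_1(x)\end{bmatrix},
\]
with $M(x)\in K$. The cocycle $A_1$ is Lipschitz and satisfies \eqref{eqn:G}. For a.e.~$x$, the matrix $u_1(\sigma x)A_1(x)u_1(x)^{-1}$ is the lower right corner of $B(x)$. It therefore lies in the Zimmer block $U'$ defined by $K_2,\dots,K_k$. By induction, there is a Lipschitz map $h$ conjugating $A_1$ into $U'$. The Lipschitz map $\diag(\Id,h)\,g^{-1}$ conjugates $A$ into $U$.
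\end{proof}

\begin{thebibliography}{KSW}

\bibitem[Boc]{Boc} J.~Bochi, \emph{An isolated Lyapunov exponent}, arXiv:2503.23054.

\bibitem[BV]{BV} C.~Bocker-Neto and M.~Viana, \emph{Continuity of Lyapunov exponents for random two-dimensional matrices}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1413--1442.

\bibitem[But]{But} C.~Butler, \emph{Measurable rigidity of the cohomological equation for linear cocycles over hyperbolic systems}, Israel J. Math. \textbf{227} (2018), 27--61.

\bibitem[DeW]{DeW} J.~DeWitt, \emph{Cocycles measurably conjugate to unipotent over hyperbolic systems}, arXiv:2302.02911 (2023). Statement numbers refer to the arXiv text.

\bibitem[Kal]{Kal} B.~Kalinin, \emph{Liv\v{s}ic theorem for matrix cocycles}, Ann. of Math. (2) \textbf{173} (2011), 1025--1042.

\bibitem[KS13]{KS13} B.~Kalinin and V.~Sadovskaya, \emph{Cocycles with one exponent over partially hyperbolic systems}, Geom. Dedicata \textbf{167} (2013), 167--188.

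\bibitem[KS19]{KS19} B.~Kalinin and V.~Sadovskaya, \emph{Periodic approximation of Lyapunov exponents for Banach cocycles}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 689--706.

\bibitem[KS23]{KS23} B.~Kalinin and V.~Sadovskaya, \emph{On regularity of conjugacy between linear cocycles over partially hyperbolic systems}, arXiv:2309.09130.

\bibitem[KSW]{KSW} B.~Kalinin, V.~Sadovskaya and Z.~J.~Wang, \emph{Smooth local rigidity for hyperbolic toral automorphisms}, arXiv:2111.01309.

\bibitem[KM]{KM} A.~Karlsson and G.~A.~Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. \textbf{208} (1999), 107--123.

\bibitem[PW]{PW} M.~Pollicott and C.~P.~Walkden, \emph{Liv\v{s}ic theorems for connected Lie groups}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2879--2895.

\bibitem[Sad]{Sad} V.~Sadovskaya, \emph{Cohomology of fiber bunched cocycles over hyperbolic systems}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2669--2688.

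\bibitem[Via]{Via} M.~Viana, \emph{Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents}, Ann. of Math. (2) \textbf{167} (2008), 643--680.

\end{thebibliography}

\end{document}
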